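\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}

\title{\textbf{\normalsize FINITE RANGE INTERLACEMENTS WITHOUT OBSTACLES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\I^u$ be the interlacement set on $\Z^d$, $d\ge3$, and let $\I^{u,L}$ be its
analogue made of random walks of length $L$. We give a short proof of the couplings
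between these sets, and between inhomogeneous models of different lengths, due to
Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira. We join short walks at points
where they already intersect, so that the resulting long walk never leaves them. The
obstacle sets, the random environments and the disconnection hypothesis of the original
argument are then unnecessary, and the conclusion is stronger: for every $u>0$, the set
$\I^u$ lies between $\I^{(1-\delta)u,L}$ and $\I^{(1+\delta)u,L}$, with
$\delta=L^{-1/100}$, with high probability in boxes whose size is a stretched exponential
of $L$.
\end{abstract}

\section{Introduction}

The interlacement set $\I^u$ of Sznitman \cite{Szn} is the trace of a Poisson cloud of
bi-infinite random walks on $\Z^d$, $d\ge3$. Its correlations decay only polynomially,
which makes it useful to compare it with models of finite range. Duminil-Copin, Goswami,
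Rodriguez, Severo and Teixeira obtained such comparisons in \cite{DGRST}, and used them in
\cite{Sharp} to prove that the vacant set $\mathcal V^u=\Z^d\setminus\I^u$ has a sharp
phase transition. In this article we derive the main results of \cite{DGRST}, in a
stronger form, from one elementary lemma about Markov chains.

We keep the normalization of \cite{DGRST}. Under $P_x$, let $X$ be the lazy random walk
started at $x$, which stays put with probability $\frac12$ and otherwise moves to a
uniform neighbor. Write $p_n(x,y)=P_x[X_n=y]$ and $P_nf(x)=E_x[f(X_n)]$. The law of $\I^u$
is determined by
\begin{equation}\label{e:Iu}
\P[\I^u\cap A=\emptyset]=e^{-u\operatorname{cap}(A)},\qquad
\operatorname{cap}(A)=4d\sum_{y\in A}P_y[X_n\notin A\text{ for all }n\ge1],
\end{equation}
for finite $A\subset\Z^d$. Given $f:\Z^d\to[0,\infty)$ and an integer $L\ge1$, start
independent walks from the points of a Poisson process on $\Z^d$ of intensity
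$\frac{4d}{L}f$. The set of sites that they visit at times $0,\dots,L-1$ is denoted by
$\I^{f,L}$, or by $\I^{u,L}$ if $f\equiv u$. Throughout, $B_R=[-R,R]^d\cap\Z^d$,
$$\delta=\delta_L=L^{-1/100},$$
and $C_0$ is a large constant depending only on $d$.

\subsection{Couplings without obstacles}
The first theorem compares infinite walks with finite ones.

\begin{theorem}\label{T:main}
For all $L\ge C_0$, $u\ge\delta$ and finite $\Lambda\subset\Z^d$, there is a coupling $\Q$
of $\I^{(1-\delta)u,L}$, $\I^u$ and $\I^{(1+\delta)u,L}$ such that
\begin{equation}\label{e:main}
\Q\big[\I^{(1-\delta)u,L}\cap\Lambda\subset\I^u\cap\Lambda\subset\I^{(1+\delta)u,L}\big]
\ge1-u|\Lambda|e^{-L^{1/100}}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.6]{DGRST}. That theorem assumes a lower bound on certain
disconnection probabilities. For $\gamma>10$ and dyadic $L$, large in terms of $d$,
$\gamma$ and the levels involved, it couples the vacant sets of $\I^v$ and of
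$\I^{v_\pm,L}$, $v_\pm=v(1\pm(\log L)^{-3})$, so that their clusters of $\partial B_R$ in
$B_R$ are nested, except with probability $C(R+L)^de^{-c(\log L)^\gamma}$. To deduce it,
take $u=v$ and $\Lambda=B_R$ in \eqref{e:main}. The cluster of $\partial B_R$ is
increasing in the vacant set, and for large $L$ one has $\delta\le v\wedge(\log L)^{-3}$
and $ve^{-L^{1/100}}\le e^{-(\log L)^\gamma}$. The disconnection hypothesis is not used.

The second theorem compares two finite lengths and allows the density to vary in space.
For integers $1\le m\le T$, let
\begin{equation}\label{e:avg}
P_T^mf=\frac mT\sum_{0\le k<T/m}P_{km}f .
\end{equation}

\begin{theorem}\label{T:inh}
Let $L\ge C_0$, let $L'\ge L^{99/100}$ divide $L$, let $f:\Z^d\to[\delta,u]$ and put
$f'=P_L^{L'}f$. For all finite $\Lambda\subset\Z^d$, there is a coupling $\Q$ such that
\begin{equation}\label{e:inh}
\Q\big[\I^{(1-\delta)f',L'}\cap\Lambda\subset\I^{f,L}\cap\Lambda\subset
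\I^{(1+\delta)f',L'}\big]\ge1-u|\Lambda|e^{-L^{1/100}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{C:box}
Let $L,L'$ be as above, let $K\ge0$, and let $f:\Z^d\to[0,u]$ satisfy $f\ge\delta$ on
$B_{K+L}$. Each of the inclusions
\begin{equation}\label{e:box}
\I^{(1-\delta)P_L^{L'}(f1_{B_K}),L'}\subset\I^{f,L},\qquad
\I^{f1_{B_K},L}\subset\I^{(1+\delta)P_L^{L'}f,L'}
\end{equation}
holds under some coupling with probability at least $1-Cu(K+L)^de^{-L^{1/100}}$.
\end{corollary}

As we check in \S\ref{s:recover}, the corollary implies the other main results of
\cite{DGRST}, namely Theorems 1.1, 1.3 and 1.5. There the second inclusion in
\eqref{e:box} is obtained only outside an enlarged obstacle set, and it is asked after
\cite[Corollary 1.4]{DGRST} how small this set can be. Corollary~\ref{C:box} shows that it
can be empty.

\subsection{Gluing at intersections}
To find short walks inside long ones, one cuts the long walks into pieces separated by
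gaps. We take this construction from \cite[Section 4]{DGRST}. The difficulty lies in the
converse. If two short walks are joined by a connecting path, that path visits sites which
the short walks need not cover. In \cite{DGRST} the connections are confined to small
boxes, the obstacles. One must then construct obstacle sets with suitable hitting
properties, shield them from the clusters of interest by disconnection events in a frozen
part of the cloud, and exchange the walks a small fraction at a time.

We use no connecting paths. Fix $t\ll L$. Given a walk $w$ of length $L$, choose uniformly
one of its last $t$ times $I$, and let the next walk $z$ pass through $w(I)$ at a uniform
time $J<t$. Following $w$ until time $I$, and then $z$ from time $J$ on, produces an exact
random walk which is covered by $w$ and $z$.

Although $z$ always meets $w$, the whole cloud of the $z$'s is independent of the cloud of
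the $w$'s, up to sprinkling. The reason is that the first $t$ steps of any path have on
average about $ut^2/L$ intersections with the last $t$ steps of the $w$'s, while a single
$w$ rarely accounts for much more than $\sqrt t$ of them. So for $t\gg L^{2/3}$ a typical
$z$ has many possible predecessors, none of which dominates. Lemma~\ref{L:dec} turns this
property into a coupling. It applies equally to pieces separated by gaps, so both
inclusions are proved at once.

The lemma rests on the soft local times of Popov and Teixeira \cite{PT}, applied on the
space of paths. This space is too large for a plain union bound, but optional stopping
bounds the error at each path by a small multiple of the intensity of that path, and these
bounds can be summed. The truncation in its proof is modeled on the soft covering
arguments of information theory \cite{HV}. Soft local times were used in \cite{HHSST} to
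decouple a Poisson system of walks at different times. Closer to our setting, Borb\'enyi,
R\'ath and Rokob \cite{BRR} use them to stitch walks in pairs, reaching interlacements by
repeated doubling of the length, and Hern\'andez-Torres, Li, Procaccia and Shiraishi
\cite{HLPS} join pieces by inserted bridges in a similar scheme. Like \cite{BRR} and
\cite{DGRST}, we pass to infinite length by doubling. The new ingredient is the gluing
rule.

\subsection{Organization}
Section~\ref{s:facts} gathers standard facts. Section~\ref{s:main} contains the whole
proof of Theorem~\ref{T:main}. Section~\ref{s:inh} adds the heat kernel estimate needed
for Theorem~\ref{T:inh} and Corollary~\ref{C:box}. No result of \cite{DGRST} is used.

Constants $c,C\in(0,\infty)$, and those implicit in $O(\cdot)$, depend only on $d$ unless
indicated, and may change between occurrences. We always assume that $L\ge C_0$.

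\section{Notation and preliminary facts}\label{s:facts}

We recall three estimates on the walk, bound the number of intersections of two walks, and
set up notation for composing couplings.

\subsection{Random walk}
Let $|\cdot|$ be the Euclidean norm. The local central limit theorem
\cite[Theorem 2.3.11]{LL} states that, for $n\ge1$ and $|x|\le cn$,
\begin{equation}\label{e:lclt}
p_n(0,x)=\Big(\frac d{\pi n}\Big)^{d/2}
\exp\Big\{-\frac{d|x|^2}n+O\Big(\frac1n+\frac{|x|^4}{n^3}\Big)\Big\}.
\end{equation}
We also use the uniform heat kernel bound in $d\ge3$ and Azuma's inequality:
\begin{align}
p_n(x,y)&\le C(n+1)^{-3/2},\label{e:hk}\\
P_0\big[\max_{i\le n}|X_i|\ge r\big]&\le Ce^{-cr^2/n}.\label{e:azuma}
\end{align}
Of these three, Theorem~\ref{T:main} needs only \eqref{e:hk}. The next bound comes from a
classical moment computation; see \cite{Chen} for sharp results.

\begin{lemma}\label{L:int}
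Let $X,X'$ be independent walks from $0$, and let $N_t$ be the number of pairs
$0\le i,j<t$ with $X_i=X'_j$. Then $\P[N_t>\lambda\sqrt t\,]\le Ce^{-c\sqrt\lambda}$ for
all $t\ge1$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\sum_{i<t}1\{X_i=x\}$ and $g_t=\sum_{i<t}p_i$. Ordering the times of the
visits gives
$$\E[\ell(x_1)\cdots\ell(x_r)]\le\sum_\sigma
g_t(0,x_{\sigma(1)})\,g_t(x_{\sigma(1)},x_{\sigma(2)})\cdots
g_t(x_{\sigma(r-1)},x_{\sigma(r)}),$$
where $\sigma$ runs over the permutations of $\{1,\dots,r\}$. By the Cauchy--Schwarz
inequality in $\sigma$,
$$\E[N_t^r]=\sum_{x_1,\dots,x_r}\E[\ell(x_1)\cdots\ell(x_r)]^2
\le(r!)^2\Big(\sum_xg_t(0,x)^2\Big)^r.$$
By \eqref{e:hk}, $\sum_xg_t(0,x)^2=\sum_{i,j<t}p_{i+j}(0,0)\le C\sqrt t$. The probability
is therefore at most $(Cr^2/\lambda)^r$, and we take
$r=\lfloor(\lambda/eC)^{1/2}\rfloor$.
\end{proof}

\subsection{Clouds of paths and chaining}
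From now on, fix a finite non-empty $\Lambda\subset\Z^d$. For random subsets of $\Z^d$,
write $\mathcal A\preceq_\eta\mathcal B$ if they can be coupled so that
$\mathcal A\cap\Lambda\subset\mathcal B$ with probability at least $1-\eta$. Couplings of
$(\mathcal A,\mathcal B)$ and of $(\mathcal B,\mathcal C)$ can be realized together, by
sampling $\mathcal A$ and $\mathcal C$ independently given $\mathcal B$. Thus a chain of
such relations holds on a single probability space, and the errors add up.

Let $W_m$ be the set of paths $z=(z(0),\dots,z(m-1))$ whose weight
$$\mathsf p(z)=\prod_{0<i<m}p_1(z(i-1),z(i))$$
is positive, and let $S\subset W_m$ be the finite set of those which meet $\Lambda$. For a
measure $\mu$ on $W_m$, let $\I(\mu)$ be the union of the ranges of the paths in a Poisson
process of intensity $\mu$. In particular, $\I^{f,m}=\I(\mu)$ for
$\mu(z)=\frac{4d}mf(z(0))\mathsf p(z)$. Using a common process of intensity
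$\mu\wedge\mu'$, we see that
\begin{equation}\label{e:mono}
\I(\mu)\preceq_\eta\I(\mu')\quad\text{with }\eta=\sum_{z\in S}(\mu(z)-\mu'(z))_+ .
\end{equation}

Finally, we recall the local limit (cf.\ \cite{BRR,DGRST}):
\begin{equation}\label{e:limit}
\I^{v,L}\cap\Lambda\longrightarrow\I^u\cap\Lambda\quad
\text{in total variation, as }L\to\infty\text{ and }v\to u.
\end{equation}
Indeed, reversing a walk from its first visit to $A\subset\Lambda$ shows that
$$-\log\P[\I^{v,L}\cap A=\emptyset]
=\frac{4dv}L\sum_{0\le i<L}\sum_{y\in A}P_y[X_1,\dots,X_i\notin A].$$
This tends to $u\operatorname{cap}(A)$, and \eqref{e:limit} follows from \eqref{e:Iu} by
inclusion--exclusion.

\section{Coupling between $\I^{u,L}$ and $\I^u$}\label{s:main}

In \S\ref{s:chains} we define two Markov chains of short paths, one covered by a long walk
and one covering it. Proposition~\ref{P:step} says that their successive terms may be
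treated as independent clouds, and Theorem~\ref{T:main} follows by iterating it. The
proposition is proved in \S\ref{s:proofstep} from a general lemma, whose proof is in
\S\ref{s:slt}.

\subsection{Gaps and overlaps}\label{s:chains}
Set
$$t=\lfloor L^{4/5}\rfloor,\qquad\varepsilon=\delta^2=L^{-1/50}.$$
Let $m,T$ be integers with $4t\le m\le T\le3L$, and let $f:\Z^d\to[\delta/2,u]$. Both
chains $(Z_k)_{k\ge0}$ below take values in $W_m$, start with a random walk $Z_0$ from some
point $x$, and have a transition kernel of the form
$q^\pm(w,z)=\varphi^\pm(w,z)\mathsf p(z)$.

\medskip\noindent\emph{The chain with gaps.}
Let $X$ be a walk from $x$, and put $Z_k(i)=X_{k(m+t)+i}$. Then
\begin{equation}\label{e:phi-}
\varphi^-(w,z)=p_{t+1}(w(m-1),z(0)).
\end{equation}
The paths $Z_k$ with $k<n^-:=\lfloor T/(m+t)\rfloor$ are covered by
$\{X_0,\dots,X_{T-1}\}$.

\medskip\noindent\emph{The chain with overlaps.}
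Let $I_0,I_1,\dots$ be uniform on $\{m-t,\dots,m-1\}$ and let $J_1,J_2,\dots$ be uniform
on $\{0,\dots,t-1\}$, all independent of each other and of $Z_0$. Put $J_0=0$. To obtain
$Z_{k+1}$, take a new independent walk in $W_m$ and translate it so that
$Z_{k+1}(J_{k+1})=Z_k(I_k)$. Then
\begin{equation}\label{e:phi+}
\varphi^+(w,z)=t^{-2}\,\#\{(i,j):m-t\le i<m,\ 0\le j<t,\ w(i)=z(j)\}.
\end{equation}
Let $X$ follow $Z_0$ from time $J_0$ to time $I_0$, then $Z_1$ from time $J_1$ to time
$I_1$, and so on. Given all the $I$'s and $J$'s, the increments of $X$ are i.i.d.\ random
walk steps, so $X$ has law $P_x$. It reaches $Z_k(J_k)$ at time
\begin{equation}\label{e:tau}
\tau_k=\sum_{l<k}(I_l-J_l)\in[k(m-2t),km].
\end{equation}
Hence the paths $Z_k$ with $k<n^+:=\lceil T/(m-2t)\rceil$ cover $\{X_0,\dots,X_{T-1}\}$.

\medskip
Now run independent copies of either chain from the points $x$ of a Poisson process of
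intensity $\frac{4d}Tf$. Let $\mathcal K^\pm$ be the union of the ranges of all their terms
$Z_k$ with $k<n^\pm$. The associated walks $X$ generate $\I^{f,T}$, so that
\begin{equation}\label{e:exact}
\mathcal K^-\preceq_0\I^{f,T}\preceq_0\mathcal K^+.
\end{equation}
For each fixed $k$, the paths $Z_k$ form a Poisson process on $W_m$. Summing over $x$ and
using the symmetry of $p_n$, we find that its intensity is, respectively,
\begin{equation}\label{e:muk}
\mu_k^-(z)=\frac{4d}T\,\mathsf p(z)\,P_{k(m+t)}f(z(0)),\qquad
\mu_k^+(z)=\frac{4d}T\,\mathsf p(z)\,\E\big[P_{\tau_k}f(z(J_k))\big],
\end{equation}
where the expectation is over the $I$'s and $J$'s. Let
$\mu^\pm=\sum_{0\le k<n^\pm}\mu_k^\pm$.

\begin{proposition}\label{P:step}
With $\eta=Cu|\Lambda|e^{-cL^{1/20}}$,
$$\I\big((1-\varepsilon)\mu^-\big)\preceq_\eta\I^{f,T}\preceq_\eta
\I\big((1+\varepsilon)\mu^+\big).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main} (assuming Proposition~\ref{P:step})]
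Take $f\equiv v\ge\delta/2$ and $m=L$. Use the left relation with $T=T^-(L):=2(L+t)$, and
the right one with $T=T^+(L):=2(L-2t)$. In either case there are two pieces, and
\eqref{e:muk} gives
$\mu^\pm=\frac{8dv}T\mathsf p=(1+O(t/L))\frac{4dv}L\mathsf p$. Therefore
\begin{equation}\label{e:double}
\I^{(1-2\delta^2)v,L}\preceq_\eta\I^{v,T^-(L)},\qquad
\I^{v,T^+(L)}\preceq_\eta\I^{(1+2\delta^2)v,L},\qquad
\eta=Cv|\Lambda|e^{-cL^{1/20}}.
\end{equation}

Fix a sign. Let $L_0=L$, $L_{k+1}=T^\pm(L_k)$, $\delta_k=L_k^{-1/100}$ and
$u_k=(1\pm\delta_k)u\in[u/2,2u]$. Since $L_{k+1}\ge\frac32L_k$, we have
$\delta_k-\delta_{k+1}\ge4\delta_k^2$. Thus $(1+2\delta_k^2)u_{k+1}\le u_k$ for the sign
$+$, and $(1-2\delta_k^2)u_{k+1}\ge u_k$ for the sign $-$. Apply \eqref{e:double} at scale
$L_k$ with $v=u_{k+1}$, and chain over $k<n$. This gives, respectively,
$$\I^{u_n,L_n}\preceq_{\eta'}\I^{(1+\delta)u,L}\qquad\text{and}\qquad
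\I^{(1-\delta)u,L}\preceq_{\eta'}\I^{u_n,L_n},$$
where
$\eta'=Cu|\Lambda|\sum_{k\ge0}e^{-cL_k^{1/20}}\le\frac14u|\Lambda|e^{-L^{1/100}}$.
By \eqref{e:limit}, $\I^{u_n,L_n}\cap\Lambda$ is within $\eta'$ of $\I^u\cap\Lambda$ in
total variation when $n$ is large. Chaining once more proves \eqref{e:main}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:step}}\label{s:proofstep}
The following lemma shows that the successive positions of a Poisson cloud of Markov chains
are independent up to sprinkling, provided that a single chain seldom supplies a noticeable
part of the intensity at the state where it lands.

\begin{lemma}[Decoupling]\label{L:dec}
Let $q$ be a Markov kernel on a countable set $W$ and let $\mu_0$ be a finite measure on
$W$, where $\mu_0$ and all $q(w,\cdot)$ have finite support. Put $\mu_k=\mu_0q^k$. Start
independent $q$-chains from a Poisson process of intensity $\mu_0$, and let $\omega_k(z)$
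be the number of chains at $z$ at time $k$. Let $0<\beta\le\varepsilon<1$.

This system can be coupled with independent pairs $(\omega_k^-,\omega_k^+)$, $k\ge0$,
where $\omega_k^\pm$ is a Poisson process of intensity $(1\pm\varepsilon)\mu_k$, so that
$\omega_0^-\le\omega_0\le\omega_0^+$ and, for all $k\ge1$ and $z\in W$,
\begin{equation}\label{e:dec}
\P\big[\omega_k(z)\notin[\omega_k^-(z),\omega_k^+(z)]\big]
\le8\mu_k(z)e^{-\varepsilon^2/8\beta}
+2\sum_{w:\,q(w,z)>\beta\mu_k(z)}\mu_{k-1}(w)q(w,z).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:step} (assuming Lemma~\ref{L:dec})]
We treat both chains together, and drop the sign from $q,\varphi,n,\mu_k,\mu$ and
$\mathcal K$. Apply the lemma on $W_m$ with $\beta=L^{-9/100}$. To meet its finiteness
assumption, discard the initial states from which $S$ cannot be reached in fewer than $n$
steps. Finitely many remain, and no term of \eqref{e:dec} changes for $z\in S$ and $k<n$.

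By independence, $\sum_{k<n}\omega_k^\pm$ is a Poisson process with intensity
$(1\pm\varepsilon)\mu$ on $S$. Hence
$\I((1-\varepsilon)\mu)\preceq_\eta\mathcal K\preceq_\eta\I((1+\varepsilon)\mu)$, where
$\eta$ is the sum of the right side of \eqref{e:dec} over $z\in S$ and $1\le k<n$. In view
of \eqref{e:exact}, it remains to bound $\eta$.

Let $\mathbf P_x$ be the law of the chain with $Z_0$ started at $x$. At most $m|\Lambda|$
translates of a given path in $W_m$ meet $\Lambda$. So for any event $E$ which is invariant
under translating the whole chain,
\begin{equation}\label{e:transl}
\sum_x\frac{4d}Tf(x)\,\mathbf P_x[Z_k\in S,\ E]\le\frac{4du}T\,m|\Lambda|\,\mathbf P_0[E].
\end{equation}
By \eqref{e:muk}, $\mu_k(z)\ge\delta\,\mathsf p(z)/L$. Thus $q(w,z)>\beta\mu_k(z)$ implies
$\varphi(w,z)>\beta\delta/L=L^{-11/10}$. Apply \eqref{e:transl} to both terms of
\eqref{e:dec}. Since $nm\le3T$ and $\varepsilon^2/\beta=L^{1/20}$, we obtain
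$$\eta\le Cu|\Lambda|\Big(e^{-L^{1/20}/8}
+\sup_{k\ge1}\mathbf P_0\big[\varphi(Z_{k-1},Z_k)>L^{-11/10}\big]\Big).$$

For the chain with gaps the last probability vanishes, because $\varphi^-\le CL^{-6/5}$ by
\eqref{e:phi-} and \eqref{e:hk}. For the chain with overlaps, condition on $I_{k-1}$ and
$J_k$. Seen from their common point $Z_{k-1}(I_{k-1})=Z_k(J_k)$, the forward and backward
parts of $Z_{k-1}$ and $Z_k$ are four independent walks, and \eqref{e:phi+} involves fewer
than $t$ steps of each. So $t^2\varphi^+(Z_{k-1},Z_k)$ is at most a sum of four variables,
each stochastically dominated by $N_t$. As $\frac14t^2L^{-11/10}\ge cL^{1/10}\sqrt t$,
Lemma~\ref{L:int} bounds the probability by $Ce^{-cL^{1/20}}$.
\end{proof}

\subsection{Soft local times}\label{s:slt}
We now prove the lemma. On a countable space, the construction of \cite{PT} can be
described with competing Poisson clocks.

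\begin{proof}[Proof of Lemma~\ref{L:dec}]
Let $N_{k,z}$, for $k\ge0$ and $z\in W$, be independent Poisson counting processes of rate
one, which we call clocks. Define
$$\omega_k^\pm(z)=N_{k,z}\big((1\pm\varepsilon)\mu_k(z)\big),\qquad
\omega_0(z)=N_{0,z}(\mu_0(z)).$$
Suppose that the chains have been built up to time $k-1$ from the clocks with first index
less than $k$, and let $w_1,\dots,w_M$ be their current positions. Move them one at a time.
To move the $i$-th chain, run all the clocks $N_{k,z}$ from where they were last stopped,
the clock $N_{k,z}$ at speed $q(w_i,z)$, until one of them rings. Send the chain to the
corresponding $z$, and call $\xi_i$ the time that has elapsed.

The speeds add up to one. By lack of memory, given everything up to time $k-1$, the $\xi_i$
are i.i.d.\ exponential variables of mean one, and the new positions are independent with
laws $q(w_i,\cdot)$. So the system of chains has the right law, and
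$$\omega_k(z)=N_{k,z}(G),\qquad\text{where }G=\sum_{i\le M}\xi_i\,q(w_i,z).$$
The pairs $(w_i,\xi_i)$ form a Poisson process of intensity
$\mu_{k-1}\otimes e^{-\xi}d\xi$. In particular, $\E[G]=\mu_k(z)$. We may assume that this
is positive, as otherwise \eqref{e:dec} is trivial.

Write $N=N_{k,z}$. Whether $G\le r$ is determined by the other clocks and by the
restriction of $N$ to $[0,r]$. Thus $G$ is an integrable stopping time for $N$, once the
other clocks are included in the initial $\sigma$-field. Optional stopping for the
martingale $N(r)-r$ gives, for every $a\ge0$,
\begin{align*}
\P[N(G)>N(a)]&\le\E[N(G\vee a)-N(a)]=\E[(G-a)_+],\\
\P[N(G)<N(a)]&\le\E[N(a)-N(G\wedge a)]=\E[(a-G)_+].
\end{align*}
Put $y(w)=q(w,z)/\mu_k(z)$, so that $\sum_w\mu_{k-1}(w)y(w)=1$. Split
$G/\mu_k(z)=\sum_i\xi_iy(w_i)$ as $H+H'$, where $H$ collects the terms with
$y(w_i)\le\beta$. Taking $a=(1\pm\varepsilon)\mu_k(z)$ above, we bound the left side of
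\eqref{e:dec} by $\mu_k(z)$ times
$$\E\big[(|H+H'-1|-\varepsilon)_+\big]
\le\E\big[(|H-\E H|-\varepsilon)_+\big]+2\E[H'].$$
The term $2\E[H']$ yields the sum in \eqref{e:dec}. For the other term, the exponential
formula for Poisson processes gives, when $|s|\le1/(2\beta)$,
$$\log\E\big[e^{s(H-\E H)}\big]
=\sum_{w:\,y(w)\le\beta}\mu_{k-1}(w)\frac{s^2y(w)^2}{1-sy(w)}\le2s^2\beta.$$
Using $x_+\le e^{sx}/s$ with $s=\varepsilon/(4\beta)\ge1/4$, we conclude that
\[\E\big[(|H-\E H|-\varepsilon)_+\big]\le\frac2s\,e^{2s^2\beta-s\varepsilon}
\le8e^{-\varepsilon^2/8\beta}.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Coupling length-$L$ and length-$L'$ interlacements}\label{s:inh}

For Theorem~\ref{T:inh}, we apply Proposition~\ref{P:step} to both models with the same
short length $m$, and check that the resulting intensities nearly agree. We may assume that
$u\le e^{L^{1/100}}$, since otherwise \eqref{e:inh} is trivial. Keep $t$ and $\varepsilon$
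as before, and set
$$m=\lfloor L^{9/10}\rfloor,\qquad\theta=\varepsilon^2=L^{-1/25}.$$
We write $a\approx b$ if $a/b=1+O(\varepsilon)$; for functions this is meant pointwise and
uniformly.

\subsection{Comparing intensities}
The only additional input is the regularity of $P_rg(x)$ in $r$ and $x$.

\begin{lemma}\label{L:reg}
Let $g:\Z^d\to[\delta/2,2u]$ and $L^{99/100}\le T\le L$.
\begin{itemize}
\item[(i)] If $r\ge m$, $|r'-r|\le\theta r$ and $|x'-x|\le\theta\sqrt r$, then
$P_{r'}g(x')\approx P_rg(x)$.
\item[(ii)] If $|nm-T|\le\theta^2T$, then $\frac mT\sum_{0\le k<n}P_{km}g\approx P_T^mg$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\lambda=L^{1/100}$. For $|y-x|\le\lambda\sqrt r$, \eqref{e:lclt} gives
$$\log\frac{p_{r'}(x',y)}{p_r(x,y)}=O\big(\theta\lambda^2+\lambda^4/r\big)=O(\varepsilon).$$
By \eqref{e:azuma}, the remaining $y$ contribute at most $Cue^{-c\lambda^2}$ to either
side. Since $u\le e^\lambda$, this is at most $\varepsilon\delta/2\le\varepsilon P_rg(x)$.

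(ii) Note that $\theta^2T/m\ge L^{1/100}$. The sum differs from the one in \eqref{e:avg} by
at most $2\theta^2T/m$ terms, all with $|km-T|\le\theta^2T$. By (i), each of them is at
most twice any term $P_{k'm}g$ with $(1-\theta/4)T\le k'm<T$. There are at least
$\theta T/(5m)$ such terms in \eqref{e:avg}, so the relative error is at most $20\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inh}]
We first claim that, for $g$ and $T$ as in the lemma,
\begin{equation}\label{e:normal}
\I^{(1-C\varepsilon)P_T^mg,\,m}\preceq_\eta\I^{g,T}\preceq_\eta
\I^{(1+C\varepsilon)P_T^mg,\,m},\qquad\eta=Cu|\Lambda|e^{-cL^{1/50}}.
\end{equation}
Apply Proposition~\ref{P:step} to $g$. Call $z\in W_m$ \emph{tame} if
$|z(j)-z(0)|\le\theta\sqrt m$ for all $j<t$. For tame $z$, we have
$\mu_k^\pm(z)\approx\frac{4d}T\mathsf p(z)P_{km}g(z(0))$. For $k=0$ this is an equality,
and for $k\ge1$ it follows from \eqref{e:tau}, \eqref{e:muk} and Lemma~\ref{L:reg}(i), as
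$2t\le\theta m$. Moreover, $|n^\pm m-T|\le C(Tt/m+m)\le\theta^2T$. So
Lemma~\ref{L:reg}(ii) yields
$$\mu^\pm(z)\approx\frac{4d}m\,\mathsf p(z)\,P_T^mg(z(0))\qquad\text{for tame }z.$$
By \eqref{e:transl} and \eqref{e:azuma}, the paths in $S$ which are not tame have mass at
most $Cu|\Lambda|e^{-c\theta^2m/t}$ under $\mu^\pm$. The same count of translates gives the
same bound for the measure on the right. Since $\theta^2m/t\ge cL^{1/50}$, the claim
follows from \eqref{e:mono}.

Next we show that $P_L^mf\approx P_{L'}^mf'$. For $0\le j<L/L'$, write the multiples of $m$
in $[jL',(j+1)L')$ as $jL'+s_j+km$ with $0\le k<n_j$. Here $0\le s_j<m$, $s_0=0$ and
$|n_jm-L'|\le m\le\theta^2L'$. Lemma~\ref{L:reg}(i) allows us to drop the shifts $s_j$ for
$j\ge1$. Part (ii), with $g=P_{jL'}f$ and $T=L'$, then gives
$$P_L^mf\approx\frac mL\sum_j\sum_{k<n_j}P_{km}P_{jL'}f
\approx\frac{L'}L\sum_jP_{L'}^mP_{jL'}f=P_{L'}^mf'.$$

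Finally, use \eqref{e:normal} with $(g,T)=(f,L)$ and with $(g,T)=((1+\delta)f',L')$. As
$\varepsilon=\delta^2$,
$$\I^{f,L}\preceq_\eta\I^{(1+C\varepsilon)P_L^mf,\,m}
\preceq_0\I^{(1-C\varepsilon)(1+\delta)P_{L'}^mf',\,m}\preceq_\eta\I^{(1+\delta)f',L'}.$$
In the same way,
$$\I^{(1-\delta)f',L'}\preceq_\eta\I^{(1+C\varepsilon)(1-\delta)P_{L'}^mf',\,m}
\preceq_0\I^{(1-C\varepsilon)P_L^mf,\,m}\preceq_\eta\I^{f,L}.$$
Since $4\eta\le u|\Lambda|e^{-L^{1/100}}$, this proves \eqref{e:inh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:box}]
Let $\tilde f=f\vee\delta$ and $\Lambda=B_{K+L/2}$. For $g\ge0$ and $D\subset\Z^d$, the
walks forming $\I^{g,L}$ and those forming $\I^{P_L^{L'}g,L'}$ have the same expected
number of visits to $D$, namely
$$\frac{4d}L\sum_{0\le r<L}\sum_x\sum_{y\in D}g(x)p_r(x,y).$$
Take $(g,D)=(f1_{B_K},\Lambda^c)$ or $(g,D)=(2(\tilde f-f),\Lambda)$. In both cases only
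pairs with $|x-y|\ge L/2$ contribute, and one of $x,y$ lies in $\Lambda$. By
\eqref{e:azuma}, the sum is at most $Cu(K+L)^de^{-cL}$. Up to events of this probability,
the left sides in \eqref{e:box} are therefore contained in $\Lambda$, and the right sides
are unchanged in $\Lambda$ when $f$ is replaced by $\tilde f$. As $f1_{B_K}\le\tilde f$,
the result follows from Theorem~\ref{T:inh} for $\tilde f$.
\end{proof}

\subsection{The statements with obstacles}\label{s:recover}
It remains to compare Corollary~\ref{C:box} with Theorems 1.1, 1.3 and 1.5 of
\cite{DGRST}. In these, $\gamma>10$ is fixed, $L'$ divides $L$,
$(\log L)^{10}\le L/L'\le(\log L)^\gamma$, and $f:\Z^d\to[0,u]$ is at least
$(\log L)^{-\gamma}$ on $B_{K+L}$. Each allows an error of at least
$$C(u\vee1)(K+L)^de^{-c(L/L')^{1/4}}.$$
For $L\ge C(\gamma)$, Corollary~\ref{C:box} applies and its error is smaller. Theorems 1.3
and 1.5 concern only large $L$, and in Theorem 1.1 the values $L<C(\gamma)$ are absorbed in
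the prefactor, $\gamma$ being fixed. By monotonicity, only the amount of sprinkling needs
to be checked.

Theorem 1.1 of \cite{DGRST} is the first inclusion in \eqref{e:box}, with the larger
sprinkling $C(L'/L)^{1/2}$ in place of $\delta$.

Theorem 1.3 of \cite{DGRST} concerns a union $\mathcal O$ of boxes of radius $\ell$, and
the union $\widetilde{\mathcal O}$ of the concentric boxes of radius $\ell^{1.01}$. It
asserts the second inclusion in \eqref{e:box} outside $\widetilde{\mathcal O}$, with any
sprinkling of at least $C\ell^{-1/100}$. If $\ell\le L$, this is at least $\delta$ and the
corollary applies. If $\ell>L$, there is nothing to prove. Indeed, the visibility condition
of \cite[Definition 1.2]{DGRST} forces every point of $B_{K+L}$ to be within distance $L$
of $\mathcal O$, and $\ell^{1.01}\ge\ell+L$, so that
$\I^{f1_{B_K},L}\subset B_{K+L}\subset\widetilde{\mathcal O}$.

Theorem 1.5 of \cite{DGRST} assumes $\ell\le L^{1/(3d)}$ and again a sprinkling of at least
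$C\ell^{-1/100}\ge\delta$. It adds a common environment to both sides of the second
inclusion and, on a disconnection event for this environment, orders the vacant clusters of
the boundary of a box. Adding a common set preserves \eqref{e:box}, so the ordering holds
for every environment.

\end{document}
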